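# A short proof that free semigroupoid algebras of finite graphs are hyper-reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaëck and Power proved that the free semigroupoid algebra of a finite directed graph is completely hyper-reflexive. Their proof is an induction on edges that rests on hyper-reflexivity theorems of Davidson and Bercovici. We give a short, self-contained proof that uses no induction and neither theorem. Its main ingredients are a Cauchy estimate for an isometry in the commutant, and the factorization of a path at its first and last visits to a vertex. We obtain the constant $8\sqrt m$ for a graph with $m$ vertices, and $2+\sqrt2$ for the analytic Toeplitz algebra.

## 1. Introduction

For a unital algebra $\mathcal A\subseteq B(H)$ and $T\in B(H)$, put
$$
d(T,\mathcal A)=\inf_{A\in\mathcal A}\|T-A\|,\qquad
\beta_{\mathcal A}(T)=\sup\{|\langle Tx,y\rangle| : \|x\|,\|y\|\le 1,\ y\perp\mathcal Ax\}.
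$$
Equivalently, $\beta_{\mathcal A}(T)$ is the supremum of $\|\Pi'T\Pi\|$ over projections with $\Pi'\mathcal A\Pi=0$. The algebra is *hyper-reflexive with constant at most $\kappa$* if $d(T,\mathcal A)\le\kappa\,\beta_{\mathcal A}(T)$ for all $T$.

Let $G$ be a countable directed graph. Let $H_G$ have an orthonormal basis $(\xi_w)$ indexed by the finite paths of $G$, with vertices counted as paths of length zero. The product $ww'$ means "first $w'$, then $w$", and is defined when $w'$ ends where $w$ starts. Put $L_w\xi_{w'}=\xi_{ww'}$ if $ww'$ is defined, and $L_w\xi_{w'}=0$ otherwise.

The *free semigroupoid algebra* $\mathcal L_G$ of Kribs and Power [9] is the WOT-closed span of the $L_w$. For a Hilbert space $K$, we write $B(K)\bar\otimes\mathcal L_G$ for the WOT-closed span of the operators $X\otimes L_w$ with $X\in B(K)$.

**Theorem.** *Let $G$ have $m<\infty$ vertices and finitely or countably many edges. Let $K$ be a Hilbert space and $\mathcal A=B(K)\bar\otimes\mathcal L_G$. Then*
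$$
d(T,\mathcal A)\le 8\sqrt m\;\beta_{\mathcal A}(T)\qquad\text{for all }T\in B(K\otimes H_G).
$$

For $K=\mathbb C$ this gives hyper-reflexivity of $\mathcal L_G$. For general $K$ it gives *complete* hyper-reflexivity.

### Previous results

For one vertex and one loop, $\mathcal L_G$ is the analytic Toeplitz algebra. Davidson [3] proved that it is hyper-reflexive with constant at most 19. The best earlier bound I know is 13, due to Kliś and Ptak [8] (see [6, §2]).

For one vertex and at least two loops, Davidson and Pitts [5] obtained the constant 51. Bercovici [2] then obtained 3 for every WOT-closed algebra whose commutant contains two isometries with orthogonal ranges. Kribs and Power [9, 10] applied his theorem to a class of graphs.

Jaëck and Power [7] proved complete hyper-reflexivity for all finite graphs, without an explicit constant. Theirs is the only proof of the full result that I know. It applies an operator-valued adaptation of Davidson's theorem to a matrix function model of the cycle algebras. It treats the other transitive graphs by Bercovici's theorem. It then deletes edges one at a time, using permanence results for block matrix spaces and for finite and infinite partial ampliations.

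### What is new

The proof below makes two simplifications.

1. One elementary estimate, Lemma 1, leads directly to all the one-vertex cases, with operator coefficients. It replaces the appeals to both Davidson's and Bercovici's theorems.
2. Each column $\mathcal L_GL_v$ is a column of an amplified one-vertex algebra with operator coefficients. This replaces the induction, the partial ampliations, and the separate treatment of cycles and transitive graphs.

The only results used without proof are textbook facts, such as trace-class duality and Fejér's theorem. The argument also gives a constant that does not depend on the edges, allows infinitely many edges, and lowers the bound for the analytic Toeplitz algebra from 13 to $2+\sqrt2$.

Bercovici's constant 3 remains better where it applies. I do not address graphs with infinitely many vertices (see [10, Problem 2.8]).

### Sources of the ideas

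Using eigenvectors of the backward shift to prove reflexivity goes back to Sarason [12]. Triangular approximation and averaging onto Toeplitz operators come from [1, 3]. Spreading a functional over isometries with orthogonal ranges comes from [2, 5]. Lemma 3 is a standard averaging argument; compare [11] and [6, §2]. Operators are split into columns in [6, §3], and the free semigroup of loops at a vertex is used in [4].

## 2. Standard facts

Inner products are linear in the first variable, and $\Pi^\perp=I-\Pi$. If the range of a projection $\Pi$ is invariant for $\mathcal A$, then by definition
$$
\|\Pi^\perp T\Pi\|\le\beta_{\mathcal A}(T).\tag{1}
$$

If $\mathcal A$ is weak\*-closed, then $d(T,\mathcal A)$ is attained, by weak\* compactness. Moreover, trace-class duality and the Hahn–Banach theorem give
$$
d(T,\mathcal A)=\sup\Big|\sum_{i\ge1}\langle Tx_i,y_i\rangle\Big|.\tag{2}
$$
The supremum is over sequences with $\sum\|x_i\|^2\le1$, $\sum\|y_i\|^2\le1$ and $\sum\langle Ax_i,y_i\rangle=0$ for all $A\in\mathcal A$.

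We also need the simplest case of Arveson's distance formula [1]. Let $\mathcal T$ be the algebra of block lower triangular operators on $H=\bigoplus_{j\ge0}K$, and let $\Pi_k$ project onto the summands with $j\ge k$. Then
$$
d(T,\mathcal T)\le\sup_k\|\Pi_k^\perp T\Pi_k\|.\tag{3}
$$

For completeness, here is a proof. Regard sequences as in (2), for the algebra $\mathcal T$, as vectors $x,y\in H\otimes\ell^2$. Let $\Pi$ project onto the closure of $(\mathcal T\otimes I)x$, so that $\Pi x=x$ and $\Pi y=0$. Since $\Pi$ commutes with $D\otimes I$ for every block diagonal $D$, we have $\Pi=\sum_j(\Pi_j-\Pi_{j+1})\otimes F_j$ for some projections $F_j$. Invariance under the shift gives $F_j\le F_{j+1}$. Hence $\Pi=\sum_k\Pi_k\otimes\Delta_k$, where the projections $\Delta_k=F_k-F_{k-1}$ (with $F_{-1}=0$) are mutually orthogonal. Therefore
$$
|\langle (T\otimes I)x,y\rangle|\le\|\Pi^\perp(T\otimes I)\Pi\|
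=\Big\|\sum_k\Pi_k^\perp T\Pi_k\otimes\Delta_k\Big\|\le\sup_k\|\Pi_k^\perp T\Pi_k\|.
$$

## 3. The key estimate

**Lemma 1.** *Let $V$ be an isometry that commutes with $\mathcal A\subseteq B(H)$. For all $T\in B(H)$ and $x,y\in H$,*
$$
|\langle TVx,Vy\rangle-\langle Tx,y\rangle|\le(1+\sqrt2)\,\beta_{\mathcal A}(T)\,\|x\|\|y\|+2\|T\|\,\|x\|\,\|V^*y\|.
$$

*Proof.* The component $VV^*y$ of $y$ contributes at most the last term. So we may assume that $V^*y=0$ and $\|x\|=\|y\|=1$. The vectors $V^jy$ are then orthonormal. For $|z|<1$ put
$$
y_z=\sum_{j\ge0}\bar z^{\,j}V^jy,\qquad\text{so that}\qquad V^*y_z=\bar z\,y_z,\quad \|y_z\|^2=\frac1{1-|z|^2}.
$$
The vector $y_z$ is orthogonal to the range of $V-z$, which contains $\mathcal A(V-z)x$. Hence the analytic function $f(z)=\langle T(V-z)x,y_z\rangle$ satisfies
$$
|f(z)|\le\beta_{\mathcal A}(T)\,\|(V-z)x\|\,\|y_z\|.
$$
Reading off the coefficient of $z$ gives
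$$
f'(0)=\langle TVx,Vy\rangle-\langle Tx,y\rangle .
$$
On the circle $|z|=r$, the mean of $|f|^2$ is at least $r^2|f'(0)|^2$, and the mean of $\|(V-z)x\|^2$ is $1+r^2$. Thus
$$
|f'(0)|^2\le\frac{1+r^2}{r^2(1-r^2)}\,\beta_{\mathcal A}(T)^2 .
$$
For $r^2=\sqrt2-1$ the fraction equals $(1+\sqrt2)^2$. ∎

## 4. One vertex

Let $C$ be the free monoid on a countable, possibly empty, alphabet. Define $\lambda_c$ on $\ell^2(C)$ by $\lambda_c\xi_{c'}=\xi_{cc'}$. Let $\mathcal F(K,C)$ be the weak\*-closed span of the operators $X\otimes\lambda_c$ on $K\otimes\ell^2(C)$, where $X\in B(K)$ and $c\in C$.

**Proposition 2.** *The algebra $\mathcal F=\mathcal F(K,C)$ is hyper-reflexive with constant at most $2+\sqrt2$.*

*Proof.* If the alphabet is empty, then $\mathcal F=B(K)$ and there is nothing to prove. Otherwise fix $T$ and write $\beta=\beta_{\mathcal F}(T)$.

*One letter $a$.* The shift $V=I\otimes\lambda_a$ commutes with $\mathcal F$. By (1) and (3) there is a lower triangular $B$ with $\|T-B\|\le\beta$. For unit vectors $x,y$, Lemma 1 applied to $V^k$ gives
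$$
|\langle (T-V^{*k}BV^k)x,y\rangle|\le(2+\sqrt2)\beta+2\|T\|\,\|V^{*k}y\|,
$$
and the last term tends to $0$. Let $A$ be a weak\* cluster point of the means $\frac1n\sum_{k=1}^nV^{*k}BV^k$. Then $\|T-A\|\le(2+\sqrt2)\beta$.

The operator $A$ is lower triangular and satisfies $V^*AV=A$. So its matrix has the form $(X_{i-j})$, with $X_j=0$ for $j<0$. Its Fejér means $\sum_{0\le j<n}(1-j/n)\,X_j\otimes\lambda_{a^j}$ converge weak\* to $A$. Hence $A\in\mathcal F$.

*At least two letters $a,b$.* Define isometries by $V_k(\eta\otimes\xi_c)=\eta\otimes\xi_{cba^k}$. They commute with $\mathcal F$ and have mutually orthogonal ranges. In particular, $V_k^*\to0$ strongly.

Take sequences $(x_i),(y_i)$ as in (2), for the algebra $\mathcal F$. For $k\ge0$ and $|z|=1$ put
$$
x(z)=\sum_i z^iV_{k+i}x_i,\qquad y(z)=\sum_i z^iV_{k+i}y_i .
$$
These vectors have norm at most $1$, and $\langle Ax(z),y(z)\rangle=\sum_i\langle Ax_i,y_i\rangle=0$ for all $A\in\mathcal F$. Hence $|\langle Tx(z),y(z)\rangle|\le\beta$. Averaging over $z$ gives
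$$
\Big|\sum_i\langle TV_{k+i}x_i,V_{k+i}y_i\rangle\Big|\le\beta .
$$
Apply Lemma 1 to each term. Since $\sum\|x_i\|\|y_i\|\le1$, we get
$$
\Big|\sum_i\langle Tx_i,y_i\rangle\Big|\le(2+\sqrt2)\beta+2\|T\|\sum_i\|x_i\|\,\|V_{k+i}^*y_i\|.
$$
The last sum tends to $0$ as $k\to\infty$, by dominated convergence. Now use (2). ∎

**Lemma 3.** *Suppose that $\mathcal F\subseteq B(H)$ is hyper-reflexive with constant at most $\kappa$, and let $Q$ be a nonempty countable set. Then $\mathcal F\otimes I$, acting on $H\otimes\ell^2(Q)$, is hyper-reflexive with constant at most $\kappa+4$.*

*Proof.* Let $T=(T_{qq'})$ and $\beta=\beta_{\mathcal F\otimes I}(T)$, and fix $o\in Q$. If $U=2\Pi-I$ is a self-adjoint unitary commuting with $\mathcal F\otimes I$, then (1) gives
$$
\|T-UTU\|=2\max\big(\|\Pi^\perp T\Pi\|,\ \|\Pi T\Pi^\perp\|\big)\le2\beta .
$$
Averaging over $U=I\otimes\operatorname{diag}(\pm1)$, with independent random signs, gives $\|T-\bigoplus_qT_{qq}\|\le2\beta$. Taking $U$ to interchange the coordinates $q$ and $o$ gives $\|T_{qq}-T_{oo}\|\le2\beta$. Hence $\|T-T_{oo}\otimes I\|\le4\beta$.

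Testing on vectors $x\otimes\xi_o$ and $y\otimes\xi_o$ shows that $\beta_{\mathcal F}(T_{oo})\le\beta$. So $d(T_{oo},\mathcal F)\le\kappa\beta$, and the lemma follows. ∎

## 5. Proof of the Theorem

We may take $\mathcal A$ to be the weak\*-closed span of the $X\otimes L_w$, because passing to the WOT closure leaves $\beta_{\mathcal A}$ unchanged and cannot increase the distance. Fix $T$ and write $\beta=\beta_{\mathcal A}(T)$. The vertex projections $E_v=I\otimes L_v$ lie in $\mathcal A$ and sum to $I$. We approximate each column $TE_v$ separately.

**Factoring paths.** Fix a vertex $v$. Define three sets of paths, each containing the trivial path $v$:

- $Q$ is the set of paths that end at $v$ and do not visit $v$ earlier;
- $C$ is the set of paths from $v$ to $v$;
- $P$ is the set of paths that start at $v$ and never return to $v$.

Cutting at every visit to $v$ shows that $C$ is the free monoid on the first-return loops at $v$. Cutting at the first and last visits shows that every path that visits $v$ is uniquely a product $pcq$ with $p\in P$, $c\in C$ and $q\in Q$. This path starts at $v$ exactly when $q=v$, and ends at $v$ exactly when $p=v$. Thus
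$$
N:=K\otimes\overline{\operatorname{span}}\{\xi_w: w\text{ visits }v\}\;\cong\;\big(K\otimes\ell^2(P)\big)\otimes\ell^2(C)\otimes\ell^2(Q).
$$
The subspace $N$ is invariant for $\mathcal A$ and contains the range of $E_v$. Let $\Pi$ be the projection onto $N$. We extend operators on $N$ by zero on $N^\perp$.

Let $e_{pv}$ be the matrix unit on $\ell^2(P)$ that sends $\xi_v$ to $\xi_p$. The operator $L_{pc}$ sends $\xi_{c'q}$ to $\xi_{pcc'q}$ and kills all basis vectors not of this form. That is,
$$
X\otimes L_{pc}=(X\otimes e_{pv})\otimes\lambda_c\otimes I.\tag{4}
$$
Now put
$$
\mathcal B=\mathcal F\big(K\otimes\ell^2(P),\,C\big)\otimes I\subseteq B(N).
$$
By (4), $E_v=(I\otimes e_{vv})\otimes I\otimes I$ lies in $\mathcal B$. The left sides of (4) have weak\*-closed span $\mathcal AE_v$, and the right sides have weak\*-closed span $\mathcal BE_v$. Hence
$$
\mathcal AE_v=\mathcal BE_v\subseteq\mathcal A\cap\mathcal B.\tag{5}
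$$

**Approximating one column.** Let $T_v=\Pi TE_v\in B(N)$. If $x,y\in N$ and $y\perp\mathcal Bx$, then $y\perp\mathcal AE_vx$ by (5). Therefore
$$
|\langle T_vx,y\rangle|=|\langle TE_vx,y\rangle|\le\beta\,\|x\|\|y\| ,
$$
and so $\beta_{\mathcal B}(T_v)\le\beta$. By Proposition 2 and Lemma 3 there is $B\in\mathcal B$ with $\|T_v-B\|\le(6+\sqrt2)\beta$.

Put $A_v=BE_v$, which lies in $\mathcal A$ by (5). Then
$$
TE_v-A_v=(T_v-B)E_v+\Pi^\perp T\Pi E_v .
$$
The two terms have orthogonal ranges, and the second has norm at most $\beta$ by (1). Hence
$$
\|TE_v-A_v\|\le\sqrt{(6+\sqrt2)^2+1}\;\beta\le8\beta .
$$

**Adding the columns.** Let $A=\sum_vA_v\in\mathcal A$. Since $A_v=A_vE_v$, every vector $x$ satisfies
$$
\|(T-A)x\|\le\sum_v\|(TE_v-A_v)E_vx\|\le8\beta\sum_v\|E_vx\|\le8\sqrt m\,\beta\,\|x\| .
$$
This proves the Theorem. ∎
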